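\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{cite}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}

\keywords{Muskat problem, surface tension, self-similar solutions, Dirichlet--Neumann operator}
\subjclass[2020]{35R35, 35Q35, 35C06}

\begin{document}

\title[Self-similar Muskat flows with surface tension]{A short construction of self-similar solutions for the three-dimensional Muskat problem with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

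\begin{abstract}
We give a short proof of the theorem of Wan and Yang that the
three-dimensional one-phase Muskat problem with surface tension has a
self-similar solution starting from each cone \(\varepsilon|x|\) of small
slope, including the second-order expansion of its profile.
After a vertical shear, the Dirichlet--Neumann operator is a geometric
series built from the slope and one orthogonal projection. The projection
commutes with horizontal translations, so its Sobolev bound is automatic,
and the implicit function theorem applies. The proof also shows that the
nonlinear correction lies in \(H^5(\R^2)\), that it is analytic in
\(\varepsilon\), and that the cone is attained uniformly on \(\R^2\).
\end{abstract}

\maketitle

\section{Introduction}

The one-phase Muskat problem describes a viscous fluid that moves through a
porous medium beneath a dry region. In this paper the fluid and its free
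surface at time \(t\) are
\[
 \Omega_t=\{(x,y)\in\R^2\times\R:y<\eta(t,x)\},\qquad
 \Sigma_t=\partial\Omega_t,
\]
and surface tension is the only force. With viscosity \(\mu>0\) and unit
permeability, the velocity \(u\) and the pressure \(p\) obey
\[
 \mu u=-\nabla_{x,y}p,\qquad \dv_{x,y}u=0\qquad\text{in }\Omega_t.
\]
The surface moves with the fluid, and the pressure on it is proportional
to its curvature, with coefficient \(\sigma>0\):
\[
 \partial_t\eta=u\cdot(-\nabla\eta,1),\qquad p=\sigma\kappa(\eta)
 \quad\text{on }\Sigma_t,\qquad
 \kappa(\eta):=-\dv\frac{\nabla\eta}{\sqrt{1+|\nabla\eta|^2}}.
\]
We write \(a:=\sigma/\mu\) throughout.

\subsection{Dirichlet--Neumann formulation and scaling}

Let \(h\) be a Lipschitz function on \(\R^2\), and let
\(f\in\dot H^{1/2}(\R^2)\). The \emph{energy extension} \(\phi_f\) is the
unique harmonic function in \(\{y<h(x)\}\) with square-integrable gradient
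and trace \(\phi_f(x,h(x))=f(x)\). The Dirichlet--Neumann operator sends
\(f\) to the weak conormal derivative of \(\phi_f\), that is,
\begin{equation}\label{eq:DN-def}
 \langle G(h)f,g\rangle
 =\int_{\{y<h(x)\}}\nabla_{x,y}\phi_f\cdot\nabla_{x,y}\widetilde g\,dx\,dy,
 \qquad g\in\mathcal S(\R^2),
\end{equation}
where \(\widetilde g\) is any function with trace \(g\) and
square-integrable gradient. When the pressure is the energy extension of
\(\sigma\kappa(\eta)\), the system reduces to
\begin{equation}\label{eq:Muskat}
 \partial_t\eta=-a\,G(\eta)\kappa(\eta);
\end{equation}
see \cite{Nguyen,NP}. As in \cite{WY}, we call this the \emph{energy graph
formulation}. It is invariant under
\(\eta\mapsto\lambda^{-1}\eta(\lambda^3t,\lambda x)\), and we look for
solutions fixed by this scaling.

\begin{definition}
A \emph{self-similar solution} with \emph{profile} \(U\) is a solution of
\eqref{eq:Muskat} for \(t>0\) of the form
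\(\eta(t,x)=t^{1/3}U(t^{-1/3}x)\). Its \emph{initial trace} is the locally
uniform limit of \(\eta(t,\cdot)\) as \(t\downarrow0\), if there is one.
\end{definition}

The equation for the profile is
\begin{equation}\label{eq:profile}
 U-x\cdot\nabla U+3a\,G(U)\kappa(U)=0.
\end{equation}
Separating the linear part, we write it as \(\mathcal LU=3a\mathscr F(U)\),
with
\[
 \mathcal L:=3a|D|^3-x\cdot\nabla+1,\qquad
 \mathscr F(U):=|D|^3U-G(U)\kappa(U).
\]
Here \(|D|^3U\) stands for \(-|D|\Delta U\); we shall always have
\(\Delta U\in\dot H^{1/2}\).

\subsection{Earlier work and the main result}

For the Cauchy problem with surface tension we refer to
\cite{Nguyen,Lazar,CHN} and the works cited there.
Self-similar solutions of the gravity-driven problem were obtained from
corners by Garc\'ia-Ju\'arez, G\'omez-Serrano, Nguyen, and Pausader
\cite{GGNP}, and from cones by Na \cite{Na}. Agrawal and Patel \cite{AP}
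treated nearly flat corners for the planar one-phase problem with surface
tension.

The three-dimensional problem with surface tension was solved by Wan and
Yang \cite[Theorem~1.3]{WY}. Their proof, the only one known to us, places
the nonlinear correction in
\[
 X_r:=\dot H^r(\R^2)\cap\dot H^{r+3}(\R^2),\qquad 3/2<r<2.
\]
It uses a regularizing change of variables, elliptic and product estimates
in mixed Littlewood--Paley norms on the half-space, bounds for three shape
derivatives of \(G\), and a separate Coifman--Meyer analysis of the
quadratic term. Our purpose is to prove their theorem without these tools.

The statement involves three objects, all taken from \cite{WY}. The first
is the regularized cone \(u_*=e^{-a|D|^3}|x|\). With the convention
\(\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx\), the Fourier transform of
\(|x|\) equals \(-2\pi|\xi|^{-3}\) for \(\xi\ne0\), and the precise
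definition is
\begin{equation}\label{eq:cone}
 u_*:=|x|+\psi,\qquad
 \widehat\psi(\xi):=2\pi\,\frac{1-e^{-a|\xi|^3}}{|\xi|^3}.
\end{equation}
Since \(\widehat\psi\in L^1\), the function \(\psi\) is bounded. The second
is the canonical inverse
\begin{equation}\label{eq:inverse}
 \mathcal L^{-1}F:=\int_0^1e^{-a(1-\tau^3)|D|^3}\bigl[F(\cdot/\tau)\bigr]\,d\tau.
\end{equation}
We apply it only to \(F\in L^2\), for which the integral converges
absolutely in \(L^2\). The third is the bilinear form
\[
 \mathcal B(f,g):=\tfrac12\bigl(D_\eta G(0)[f]\Delta g+D_\eta G(0)[g]\Delta f\bigr),
 \qquad
 D_\eta G(0)[h]:=\frac{d}{d\theta}\Big|_{\theta=0}G(\theta h).
\]

\begin{theorem}[Self-similar solutions from small cones]\label{thm:main}
Let \(\sigma,\mu>0\). There are constants \(\varepsilon_0,C>0\), depending
only on \(a=\sigma/\mu\), and a real analytic curve
\([-\varepsilon_0,\varepsilon_0]\ni\varepsilon\mapsto v_\varepsilon\in H^5(\R^2)\)
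such that \(U_\varepsilon:=\varepsilon u_*+v_\varepsilon\) has the following
properties.
\begin{enumerate}
\item[(i)] One has \(\nabla U_\varepsilon,D^2U_\varepsilon\in L^\infty\),
\(\kappa(U_\varepsilon)\in\dot H^{1/2}\), \(\mathscr F(U_\varepsilon)\in H^2\),
and
\[
 v_\varepsilon=3a\,\mathcal L^{-1}\mathscr F(U_\varepsilon).
\]
Moreover, \(U_\varepsilon\) solves \eqref{eq:profile} in \(\mathcal S'(\R^2)\).
\item[(ii)] The quadratic correction
\(v^{(2)}:=3a\,\mathcal L^{-1}\mathcal B(u_*,u_*)\) belongs to \(H^5\), and
\begin{equation}\label{eq:main-bounds}
 \|v_\varepsilon\|_{H^5}\le C\varepsilon^2,\qquad
 \|v_\varepsilon-\varepsilon^2v^{(2)}\|_{H^5}\le C|\varepsilon|^3.
\end{equation}
The same assertions hold with \(X_r\) in place of \(H^5\), for every
\(3/2<r<2\).
\item[(iii)] The function
\(\eta_\varepsilon(t,x):=t^{1/3}U_\varepsilon(t^{-1/3}x)\) is a self-similar
solution of \eqref{eq:Muskat} in the energy graph formulation, and
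\[
 \sup_{x\in\R^2}\bigl|\eta_\varepsilon(t,x)-\varepsilon|x|\bigr|
 \le C|\varepsilon|\,t^{1/3},\qquad t>0.
\]
Its initial trace is therefore \(\varepsilon|x|\), and it is nontrivial for
\(\varepsilon\ne0\).
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with the theorem of Wan and Yang]
In \cite{WY} a representative \(F\) of a homogeneous Sobolev class is called
normalized if
\(F(x)-F(0)=\sum_j(\dot\Delta_jF(x)-\dot\Delta_jF(0))\), where
\(\dot\Delta_j\) are the Littlewood--Paley blocks. Every \(F\in H^2(\R^2)\)
has this property, because \(\widehat F\in L^1\). Hence (i) says that
\(v_\varepsilon\) is the normalized representative selected by the canonical
inverse, and Theorem~\ref{thm:main} contains all of
\cite[Theorem~1.3]{WY}. The square integrability of \(v_\varepsilon\), the
analyticity in \(\varepsilon\), the uniform bound in (iii), and the
independence of \(\varepsilon_0\) from \(r\) are additional.
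\end{remark}

\subsection{Difficulties and idea of the proof}

The main task is to control \(G(h)\kappa(h)\) when \(h\) grows linearly and
its curvature, of size \(|x|^{-1}\), is not square integrable. Two
observations make this short.

First, the Dirichlet datum \(\kappa(h)\) is two derivatives rougher than
\(h\). We can therefore flatten the domain by the shear \(z=y-h(x)\),
although it costs half a derivative of \(h\) more than a regularizing map.
The shear turns the Laplacian into \(\dv_{x,z}(I+M)\nabla_{x,z}\), where the
matrix \(M\) is a polynomial in \(\nabla h(x)\). This leads to
\begin{equation}\label{eq:intro-formula}
 G(h)=|D|+T^*M(I+\Pi M)^{-1}T.
\end{equation}
Here \(Tf\) is the gradient of the Poisson extension of \(f\), and \(\Pi\)
is the orthogonal projection onto gradients of functions vanishing on the
boundary. As \(\Pi\) commutes with horizontal translations, it is a
contraction of \(L^2_zH^s_x\). No other elliptic estimate is needed.

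Second, \eqref{eq:intro-formula} takes values in the \emph{inhomogeneous}
space \(H^2\), even though the datum is not in \(L^2\). The correction can
then be sought in \(H^5\), where there are no polynomials to normalize and
\(\mathcal L^{-1}\) is bounded by one use of the Cauchy--Schwarz inequality.
The nonlinearity \(\mathscr F\) is a convergent power series in the slope,
which lies in a Banach algebra. Its quadratic part, its remainder, and
their differences thus require no separate estimates.

The ansatz \(U=\varepsilon u_*+v\), the formula \eqref{eq:inverse}, and the
identity \eqref{eq:total-derivative} that verifies it are due to \cite{WY}.
Expanding a Dirichlet--Neumann map as a Neumann series in the coefficients
goes back to Calder\'on \cite{Calderon}, and the form of this series with a
projection onto gradients is standard in the theory of composites
\cite{GP}. The analyticity of \(G(h)\) in \(h\) is known in many other
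function spaces \cite{CM,CSS,NR,BMV}. Nicholls and Reitich \cite{NR} proved
it by flattening the domain before expanding, and it is noted in \cite{BMV}
that the question is easier when the surface is smoother than the datum.
Koch and Lamm \cite{KL} obtained self-similar solutions from small cones,
with analytic dependence on the data, for local geometric flows. We use
none of these results; the proof relies only on textbook facts and the
analytic implicit function theorem.

Section~\ref{s:linear} treats the operator \(\mathcal L\).
Section~\ref{s:algebra} introduces the algebra of slopes,
Section~\ref{s:DN} proves \eqref{eq:intro-formula}, and
Section~\ref{s:construction} constructs the profile.

\smallskip
\noindent\textbf{Notation.}
Functions of the physical variables are real-valued,
\(\langle\xi\rangle=(1+|\xi|^2)^{1/2}\), and implicit constants may depend
on \(a\). For \(f\in\mathcal S'(\R^2)\) we use the seminorms
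\[
 \|f\|_{\dot H^s}:=(2\pi)^{-1}\bigl\||\xi|^s\widehat f\bigr\|_{L^2(\R^2\setminus\{0\})}\in[0,\infty].
\]
The space \(\dot H^{1/2}(\R^2)\) is the completion of \(\mathcal S(\R^2)\),
realized as a subspace of \(L^4(\R^2)\).

\section{The linear similarity operator}\label{s:linear}

Both results of this section use the Fourier form of \(\mathcal L\),
\begin{equation}\label{eq:L-Fourier}
 \widehat{\mathcal Lv}=\bigl(3a|\xi|^3+\xi\cdot\nabla_\xi+3\bigr)\widehat v.
\end{equation}
We first show that \eqref{eq:inverse} gains three derivatives.

\begin{proposition}[Linear inverse]\label{prop:linear}
The operator \(\mathcal L^{-1}\) is bounded from \(H^2(\R^2)\) to
\(H^5(\R^2)\), and \(\mathcal L\mathcal L^{-1}F=F\) in \(\mathcal S'(\R^2)\)
for every \(F\in H^2(\R^2)\).
\end{proposition}

\begin{proof}
Since \(\mathcal L^{-1}:L^2\to L^2\) and \(\mathcal L:H^5\to\mathcal S'\) are
continuous, we may assume \(F\in\mathcal S\). Then \(v:=\mathcal L^{-1}F\)
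satisfies
\[
 \widehat v(\xi)=\int_0^1\tau^2e^{-a(1-\tau^3)|\xi|^3}\widehat F(\tau\xi)\,d\tau.
\]
Integrating the identity
\begin{equation}\label{eq:total-derivative}
 \bigl(3a|\xi|^3+\xi\cdot\nabla_\xi+3\bigr)
 \Bigl[\tau^2e^{-a(1-\tau^3)|\xi|^3}\widehat F(\tau\xi)\Bigr]
 =\partial_\tau\Bigl[\tau^3e^{-a(1-\tau^3)|\xi|^3}\widehat F(\tau\xi)\Bigr]
\end{equation}
over \(0<\tau<1\) gives \(\mathcal Lv=F\).

For the bound we use twice the elementary inequality
\begin{equation}\label{eq:elementary}
 \int_0^1e^{-b(1-\tau)|\xi|^3}\,d\tau\lesssim_b\langle\xi\rangle^{-3},
 \qquad b>0.
\end{equation}
Since \(1-\tau^3\ge1-\tau\), Cauchy--Schwarz and \eqref{eq:elementary} give
\[
 |\widehat v(\xi)|^2\lesssim\langle\xi\rangle^{-3}
 \int_0^1\tau^2e^{-a(1-\tau^3)|\xi|^3}|\widehat F(\tau\xi)|^2\,d\tau.
\]
Multiply by \(\langle\xi\rangle^{10}\), integrate, and substitute
\(\zeta=\tau\xi\). This yields
\[
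 \|v\|_{H^5}^2\lesssim\int_{\R^2}|\widehat F(\zeta)|^2
 \int_0^1\langle\zeta/\tau\rangle^7e^{-aw}\,d\tau\,d\zeta,
 \qquad w:=|\zeta/\tau|^3-|\zeta|^3.
\]
Now \(1+|\zeta/\tau|^3\le(1+|\zeta|^3)(1+w)\) and \(w\ge(1-\tau)|\zeta|^3\),
so
\[
 \langle\zeta/\tau\rangle^7e^{-aw}
 \lesssim\langle\zeta\rangle^7(1+w)^{7/3}e^{-aw}
 \lesssim\langle\zeta\rangle^7e^{-\frac a2(1-\tau)|\zeta|^3}.
\]
By \eqref{eq:elementary}, the inner integral is
\(O(\langle\zeta\rangle^4)\). Hence \(\|v\|_{H^5}\lesssim\|F\|_{H^2}\).
\end{proof}

Next we check that the regularized cone solves the homogeneous equation.

\begin{lemma}[The regularized cone]\label{lem:kernel}
In \(\mathcal S'(\R^2)\) one has \(\mathcal Lu_*=0\) and
\begin{equation}\label{eq:Hessian}
 \widehat{\partial_i\partial_ju_*}=2\pi\,\xi_i\xi_j|\xi|^{-3}e^{-a|\xi|^3}.
\end{equation}
\end{lemma}

\begin{proof}
The Fourier transform of \(\partial_i\partial_j|x|\) is the locally
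integrable function \(2\pi\xi_i\xi_j|\xi|^{-3}\). Indeed, their difference
is supported at the origin and homogeneous of degree \(-1\), hence zero.
Adding \(-\xi_i\xi_j\widehat\psi\) gives \eqref{eq:Hessian}. In particular,
\(3a|D|^3u_*=-3a|D|\Delta u_*\) has Fourier transform
\(-6\pi ae^{-a|\xi|^3}\). On the other hand, \(1-x\cdot\nabla\) annihilates
\(|x|\), so the Fourier transform of \((1-x\cdot\nabla)u_*\) is
\[
 (\xi\cdot\nabla_\xi+3)\widehat\psi=6\pi ae^{-a|\xi|^3}.
\]
The derivative here is classical, as \(\widehat\psi\in C^1(\R^2)\). The two
contributions cancel.
\end{proof}

\section{The algebra of slopes and the conical profile}\label{s:algebra}

We measure slopes in a space \(\mathcal A\) and Dirichlet data in a space
\(\mathcal D\), defined by
\begin{align*}
 \mathcal A&:=\bigl\{q\in L^\infty(\R^2):
 \|q\|_{\mathcal A}:=\|q\|_{L^\infty}+\|q\|_{\dot H^{3/2}}+\|q\|_{\dot H^4}<\infty\bigr\},\\
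 \mathcal D&:=\bigl\{f\in\dot H^{1/2}(\R^2):
 \|f\|_{\mathcal D}:=\bigl\||D|^{1/2}f\bigr\|_{H^{5/2}}<\infty\bigr\}.
\end{align*}
Both are Banach spaces, \(1\in\mathcal A\), and \(H^4\) embeds continuously
in \(\mathcal A\). We write \(\mathcal A^2\) for the vector fields with
components in \(\mathcal A\).

The only nonlinear estimate in the paper is the classical Moser inequality;
see, for example, \cite[Chapter~2]{BCD}. We recall its standard telescoping
proof, to make clear that the factors need not decay.

\begin{lemma}[Product estimate]\label{lem:product}
If \(s>0\) and \(f,g\in L^\infty(\R^2)\), then
\[
 \|fg\|_{\dot H^s}\lesssim_s
 \|f\|_{L^\infty}\|g\|_{\dot H^s}+\|g\|_{L^\infty}\|f\|_{\dot H^s}.
\]
\end{lemma}

\begin{proof}
Fix a radial \(\chi\in C_c^\infty(\{|\xi|<2\})\) equal to \(1\) for
\(|\xi|\le1\). Put \(S_j:=\chi(2^{-j}D)\) and \(P_j:=S_{j+1}-S_j\), so that
\(\|f\|_{\dot H^s}^2\simeq\sum_{j\in\mathbb Z}2^{2js}\|P_jf\|_{L^2}^2\).
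The spectrum of \(S_{k-2}f\,S_{k-2}g\) lies in \(\{|\xi|<2^k\}\), so \(P_k\)
annihilates this product. Also \(S_jf\,S_jg\to fg\) boundedly and almost
everywhere as \(j\to\infty\). Therefore
\[
 P_k(fg)=\sum_{j\ge k-2}P_k\bigl(P_jf\,S_{j+1}g+S_jf\,P_jg\bigr),
\]
and
\[
 2^{ks}\|P_k(fg)\|_{L^2}\lesssim\sum_{j\ge k-2}2^{(k-j)s}\,2^{js}
 \bigl(\|g\|_{L^\infty}\|P_jf\|_{L^2}+\|f\|_{L^\infty}\|P_jg\|_{L^2}\bigr).
\]
Young's inequality for sequences finishes the proof.
\end{proof}

This gives the three properties of \(\mathcal A\) that we need.

\begin{lemma}[Properties of the slope space]\label{lem:algebra}
Let \(q,q'\in\mathcal A\) and \(g\in H^{5/2}\). Then
\(\partial_iq\in\mathcal D\) for \(i=1,2\), and
\[
 \|qq'\|_{\mathcal A}\lesssim\|q\|_{\mathcal A}\|q'\|_{\mathcal A},\qquad
 \|qg\|_{H^{5/2}}\lesssim\|q\|_{\mathcal A}\|g\|_{H^{5/2}},\qquad
 \|\partial_iq\|_{\mathcal D}\lesssim\|q\|_{\mathcal A}.
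\]
\end{lemma}

\begin{proof}
The first bound follows from Lemma~\ref{lem:product} with \(s=3/2\) and
\(s=4\). The second follows from the case \(s=5/2\), together with
\(\|qg\|_{L^2}\le\|q\|_{L^\infty}\|g\|_{L^2}\), the embedding
\(H^{5/2}\subset L^\infty\), and \(\|q\|_{\dot H^{5/2}}\le\|q\|_{\mathcal A}\).

For the third, note that
\(|\xi|^{3/2}\langle\xi\rangle^{5/2}\lesssim|\xi|^{3/2}+|\xi|^4\). Thus
\((1-S_j)\partial_iq\) converges in \(\mathcal D\), as \(j\to-\infty\), to a
limit of norm \(O(\|q\|_{\mathcal A})\). This limit is \(\partial_iq\),
because \(\|S_j\partial_iq\|_{L^\infty}\lesssim2^j\|q\|_{L^\infty}\to0\).
\end{proof}

The algebra is large enough to contain the slope of the conical profile.

\begin{lemma}[Slope of the regularized cone]\label{lem:cone}
One has \(D^2u_*\in L^\infty\) and \(\nabla u_*\in\mathcal A^2\).
\end{lemma}

\begin{proof}
The right-hand side of \eqref{eq:Hessian} is integrable, so \(D^2u_*\) is
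bounded and continuous. The same formula gives
\[
 \|\nabla u_*\|_{\dot H^s}^2\lesssim
 \int_{\R^2}|\xi|^{2s-4}e^{-2a|\xi|^3}\,d\xi<\infty,\qquad s>1.
\]
Finally, for any unit vector \(e\), Taylor's formula and \eqref{eq:cone}
show that
\[
 |e\cdot\nabla u_*(x)|
 \le|u_*(x+e)-u_*(x)|+\|D^2u_*\|_{L^\infty}
 \le1+2\|\psi\|_{L^\infty}+\|D^2u_*\|_{L^\infty}.\qedhere
\]
\end{proof}

\section{A resolvent formula for the Dirichlet--Neumann operator}\label{s:DN}

We work on the half-space \(\R^3_-=\{(x,z)\in\R^2\times\R:z<0\}\), with
vector fields in
\[
 \mathcal H:=L^2\bigl((-\infty,0);H^{5/2}(\R^2;\R^3)\bigr)
 \subset L^2(\R^3_-;\R^3).
\]
Let \(\dot H^1_0\subset L^6(\R^3_-)\) be the completion of
\(C_c^\infty(\R^3_-)\) for the norm \(\|\nabla_{x,z}\varphi\|_{L^2}\). Its
elements have zero trace. Let \(\Pi\) be the orthogonal projection of
\(L^2(\R^3_-;\R^3)\) onto the closed subspace \(\nabla_{x,z}\dot H^1_0\).
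For \(f\in\dot H^{1/2}\) and \(V\in L^2(\R^3_-;\R^3)\), define
\[
 Tf:=\nabla_{x,z}e^{z|D|}f,\qquad
 \langle T^*V,g\rangle:=\int_{\R^3_-}V\cdot Tg\,dx\,dz
 \quad\bigl(g\in\mathcal S(\R^2)\bigr).
\]
These three operators do not depend on the graph, and they are bounded as
follows.

\begin{lemma}[Flat operators]\label{lem:flat}
One has \(T^*T=|D|\), \(\Pi T=0\), and \(T^*\Pi=0\). For \(f\in\mathcal D\)
and \(V\in\mathcal H\),
\[
 \|Tf\|_{\mathcal H}=\|f\|_{\mathcal D},\qquad
 \|T^*V\|_{H^2}\le\|V\|_{\mathcal H},\qquad
 \|\Pi V\|_{\mathcal H}\le\|V\|_{\mathcal H}.
\]
\end{lemma}

\begin{proof}
Put \(m(\xi,z):=(i\xi,|\xi|)e^{z|\xi|}\). Taking Fourier transforms in
\(x\), we have
\[
 \widehat{Tf}=m\widehat f,\qquad
 \widehat{T^*V}=\int_{-\infty}^0\overline m\cdot\widehat V\,dz,\qquad
 \int_{-\infty}^0|m|^2\,dz=|\xi|.
\]
This gives \(T^*T=|D|\) and the norm of \(Tf\). It also gives
\(|\widehat{T^*V}|^2\le|\xi|\int_{-\infty}^0|\widehat V|^2\,dz\), which
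implies the bound for \(T^*\). Since \(e^{z|D|}f\) is harmonic, \(Tf\) is
orthogonal to \(\nabla_{x,z}C_c^\infty(\R^3_-)\). Hence \(\Pi T=0\), and
\(T^*\Pi=0\) follows by duality.

Horizontal translations are unitary on \(L^2(\R^3_-;\R^3)\) and map
\(\nabla_{x,z}\dot H^1_0\) onto itself. So \(\Pi\) commutes with them, and
therefore with horizontal convolution by any integrable kernel. The
multipliers \(\Lambda_\nu:=\langle D\rangle^{5/2}e^{-\nu|D|^2}\), \(\nu>0\),
are such convolutions. Consequently,
\[
 \|\Lambda_\nu\Pi V\|_{L^2}=\|\Pi\Lambda_\nu V\|_{L^2}
 \le\|\Lambda_\nu V\|_{L^2}\le\|V\|_{\mathcal H}.
\]
The bound for \(\Pi\) follows by monotone convergence as \(\nu\downarrow0\).
\end{proof}

The graph enters only through the symmetric \(3\times3\) matrix
\[
 M(q):=\begin{pmatrix}0&-q\\-q^{\mathsf T}&|q|^2\end{pmatrix},
 \qquad q\in\mathcal A^2,
\]
which acts on vector fields on \(\R^3_-\) by multiplication and does not
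depend on \(z\).

\begin{proposition}[Resolvent formula]\label{prop:DN}
There is \(\delta>0\) such that
\[
 \Gamma(q):=T^*M(q)\bigl(I+\Pi M(q)\bigr)^{-1}T
\]
defines a real analytic map from
\(\{q\in\mathcal A^2:\|q\|_{\mathcal A}<\delta\}\) to the space of bounded
operators \(\mathcal D\to H^2\), with \(\Gamma(0)=0\). If \(h\) is Lipschitz
and \(\|\nabla h\|_{\mathcal A}<\delta\), then
\begin{equation}\label{eq:resolvent}
 G(h)f=|D|f+\Gamma(\nabla h)f,\qquad f\in\mathcal D.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:algebra}, applied for each \(z\), the map
\(q\mapsto M(q)\) is a continuous polynomial from \(\mathcal A^2\) to the
bounded operators on \(\mathcal H\), and \(M(0)=0\). Choose \(\delta\) so
that \(M(q)\) has norm at most \(1/2\) for \(\|q\|_{\mathcal A}<\delta\). By
Lemma~\ref{lem:flat}, the operator \(I+\Pi M(q)\) is then invertible on
\(\mathcal H\) by a Neumann series, and its inverse is analytic in \(q\).
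The bounds for \(T\) and \(T^*\) give the first assertion.

Now let \(M=M(\nabla h)\). The shear \((x,z)\mapsto(x,z+h(x))\) is a
volume-preserving bi-Lipschitz map of \(\R^3_-\) onto \(\{y<h(x)\}\). For a
function \(\Phi\) on \(\R^3_-\), write \(\Phi^h(x,y):=\Phi(x,y-h(x))\). The
gradient of \(\Phi^h\) is
\((\nabla_x\Phi-\nabla h\,\partial_z\Phi,\partial_z\Phi)\), evaluated at
\((x,y-h(x))\). Hence, whenever \(\Phi\) and \(\varphi\) have
square-integrable gradients,
\begin{equation}\label{eq:shear}
 \int_{\{y<h(x)\}}\nabla_{x,y}\Phi^h\cdot\nabla_{x,y}\varphi^h
 =\int_{\R^3_-}(I+M)\nabla_{x,z}\Phi\cdot\nabla_{x,z}\varphi.
\end{equation}

Given \(f\in\mathcal D\), set \(W:=(I+\Pi M)^{-1}Tf\in\mathcal H\), so that
\begin{equation}\label{eq:W}
 W=Tf-\Pi MW.
\end{equation}
By the definitions of \(T\) and \(\Pi\), we have \(W=\nabla_{x,z}\Phi\) with
\(\Phi\in e^{z|D|}f+\dot H^1_0\). Thus \(\Phi^h\) has trace \(f\) and a
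square-integrable gradient. Applying \(\Pi\) to \eqref{eq:W} gives
\(\Pi(I+M)W=0\). So \eqref{eq:shear} vanishes for all
\(\varphi\in\dot H^1_0\), in particular for all Lipschitz \(\varphi\) with
compact support in \(\R^3_-\). It follows that \(\Phi^h\) is harmonic, and
therefore \(\Phi^h=\phi_f\).

For \(g\in\mathcal S(\R^2)\), take \(\varphi=e^{z|D|}g\) in
\eqref{eq:shear} and compare with \eqref{eq:DN-def}. This gives
\[
 G(h)f=T^*W+T^*MW.
\]
By \eqref{eq:W} and Lemma~\ref{lem:flat}, the first term is \(|D|f\). The
second is \(\Gamma(\nabla h)f\).
\end{proof}

In particular, if \(\nabla h\in\mathcal A^2\), then \(\theta\mapsto G(\theta h)\)
is differentiable at \(\theta=0\) in the norm of operators
\(\mathcal D\to H^2\), and
\begin{equation}\label{eq:shape}
 D_\eta G(0)[h]=D\Gamma(0)[\nabla h].
\end{equation}

\begin{remark}[The first shape derivative]
For Schwartz functions \(h\) and \(f\) with frequencies \(\alpha\) and
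\(\beta\), and with \(\zeta=\alpha+\beta\), the symbol of
\(D\Gamma(0)[\nabla h]f\) is
\[
 \frac{|\zeta|\,\alpha\cdot\beta-|\beta|\,\alpha\cdot\zeta}{|\zeta|+|\beta|}
 =\zeta\cdot\beta-|\zeta||\beta|.
\]
So \eqref{eq:shape} agrees with the classical expression
\(-|D|(h|D|f)-\dv(h\nabla f)\). The two terms of that expression contain the
undifferentiated graph, and \cite{WY} estimates the cancellation between
them. In \eqref{eq:shape} only \(\nabla h\) appears. This remark is not used
below.
\end{remark}

\section{The nonlinearity and the construction of the profile}
\label{s:construction}

It remains to combine the resolvent formula with the curvature and to solve
for the correction.

\subsection{Expansion of the nonlinearity}

The next statement expresses \(\mathscr F\) as an analytic function of the
slope.

\begin{proposition}[Analyticity of the nonlinearity]\label{prop:N}
There are a ball \(\mathcal O\) about the origin of \(\mathcal A^2\), a real
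analytic map \(N:\mathcal O\to H^2\), and a bounded bilinear map
\(N_2:\mathcal A^2\times\mathcal A^2\to H^2\) such that
\begin{equation}\label{eq:N-expansion}
 \|N(q)-N_2(q,q)\|_{H^2}\lesssim\|q\|_{\mathcal A}^3,\qquad q\in\mathcal O.
\end{equation}
If \(\nabla h\in\mathcal O\), then \(\kappa(h)\in\mathcal D\) and
\(\mathscr F(h)=N(\nabla h)\). If \(\nabla h\in\mathcal A^2\), then
\(\mathcal B(h,h)=N_2(\nabla h,\nabla h)\).
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:algebra}, the binomial series for \((1+|q|^2)^{-1/2}q\)
converges in \(\mathcal A^2\) for small \(q\), and
\(\dv:\mathcal A^2\to\mathcal D\) is bounded. Hence
\[
 K(q):=\dv\frac{q}{\sqrt{1+|q|^2}}
\]
is analytic near \(0\) with values in \(\mathcal D\), and
\(\|K(q)-\dv q\|_{\mathcal D}\lesssim\|q\|_{\mathcal A}^3\). Set
\[
 N(q):=|D|\bigl(K(q)-\dv q\bigr)+\Gamma(q)K(q),\qquad
 N_2(q,q'):=D\Gamma(0)[q]\dv q'.
\]
The operator \(|D|=T^*T\) is bounded from \(\mathcal D\) to \(H^2\). So
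Proposition~\ref{prop:DN} shows that \(N\) is analytic near \(0\) and that
\(N_2\) is bounded. Since
\(\Gamma(q)=D\Gamma(0)[q]+O(\|q\|_{\mathcal A}^2)\), we obtain
\eqref{eq:N-expansion} on a small ball. The remaining assertions follow from
\(\kappa(h)=-K(\nabla h)\), \eqref{eq:resolvent}, and \eqref{eq:shape}.
\end{proof}

\subsection{The implicit function argument}

We use the analytic implicit function theorem in the following form
\cite[Chapter~4]{BT}. Let \(X\) be a Banach space, and let \(\Psi\) be a real
analytic map from a neighborhood of \((0,0)\) in \(\R\times X\) to \(X\).
Suppose that \(\Psi(0,0)=0\) and that \(D_v\Psi(0,0)\) is invertible. Then
there is a real analytic curve \(\varepsilon\mapsto v_\varepsilon\in X\),
defined near \(0\), with \(v_0=0\) and \(\Psi(\varepsilon,v_\varepsilon)=0\).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:cone} and the embedding \(H^4\subset\mathcal A\), the
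linear map \((\varepsilon,v)\mapsto\varepsilon\nabla u_*+\nabla v\) is
bounded from \(\R\times H^5\) to \(\mathcal A^2\).
Propositions~\ref{prop:linear} and~\ref{prop:N} then show that
\[
 \Psi(\varepsilon,v):=v-3a\,\mathcal L^{-1}N(\varepsilon\nabla u_*+\nabla v)
\]
is analytic near the origin of \(\R\times H^5\), with values in \(H^5\). By
\eqref{eq:N-expansion}, both \(N\) and its derivative vanish at \(0\). Thus
\[
 \Psi(0,0)=0,\qquad D_v\Psi(0,0)=I,\qquad\partial_\varepsilon\Psi(0,0)=0.
\]
Let \(v_\varepsilon\) be the curve given by the implicit function theorem,
restricted to a sufficiently small interval \(|\varepsilon|\le\varepsilon_0\).
As \(\Psi\) depends only on \(a\), so do \(\varepsilon_0\) and all constants
below.

\smallskip
\emph{Proof of (i).}
Lemma~\ref{lem:cone} and the Sobolev embedding give
\(\nabla U_\varepsilon,D^2U_\varepsilon\in L^\infty\).
Proposition~\ref{prop:N} gives \(\kappa(U_\varepsilon)\in\mathcal D\) and
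\(\mathscr F(U_\varepsilon)=N(\nabla U_\varepsilon)\in H^2\). The equation
\(\Psi(\varepsilon,v_\varepsilon)=0\) therefore reads
\(v_\varepsilon=3a\mathcal L^{-1}\mathscr F(U_\varepsilon)\). By
Lemma~\ref{lem:kernel} and Proposition~\ref{prop:linear},
\[
 \mathcal LU_\varepsilon=\mathcal Lv_\varepsilon=3a\,\mathscr F(U_\varepsilon)
 \qquad\text{in }\mathcal S'(\R^2),
\]
which is \eqref{eq:profile}.

\smallskip
\emph{Proof of (ii).}
Differentiating \(\Psi(\varepsilon,v_\varepsilon)=0\) at \(\varepsilon=0\)
gives \(\partial_\varepsilon v_\varepsilon|_{\varepsilon=0}=0\). Hence
\(\|v_\varepsilon\|_{H^5}\lesssim\varepsilon^2\), and
\(\nabla U_\varepsilon=\varepsilon\nabla u_*+O(\varepsilon^2)\) in
\(\mathcal A^2\). By Proposition~\ref{prop:N}, we have
\(\mathcal B(u_*,u_*)\in H^2\) and
\[
 \bigl\|\mathscr F(U_\varepsilon)-\varepsilon^2\mathcal B(u_*,u_*)\bigr\|_{H^2}
 \lesssim|\varepsilon|^3.
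\]
Applying \(3a\mathcal L^{-1}\) gives \(v^{(2)}\in H^5\) and the second bound
in \eqref{eq:main-bounds}. The assertions about \(X_r\) follow from
\(\|v\|_{\dot H^r}+\|v\|_{\dot H^{r+3}}\le2\|v\|_{H^5}\), valid for
\(0\le r\le2\).

\smallskip
\emph{Proof of (iii).}
Fix \(t>0\) and put \(\lambda=t^{1/3}\), so that
\(\eta_\varepsilon(t)=\lambda U_\varepsilon(\cdot/\lambda)\). Then
\[
 \partial_t\eta_\varepsilon(t)
 =\frac1{3\lambda^2}\bigl(U_\varepsilon-x\cdot\nabla U_\varepsilon\bigr)(\cdot/\lambda),
 \qquad
 \kappa(\eta_\varepsilon(t))=\frac1\lambda\kappa(U_\varepsilon)(\cdot/\lambda)\in\dot H^{1/2}.
\]
Let \(\phi\) be the energy extension of \(\kappa(U_\varepsilon)\) below the
graph of \(U_\varepsilon\). Then \(\lambda^{-1}\phi(x/\lambda,y/\lambda)\) is
the energy extension of \(\kappa(\eta_\varepsilon(t))\) to \(\Omega_t\), and
a change of variables in \eqref{eq:DN-def} gives
\[
 G(\eta_\varepsilon(t))\kappa(\eta_\varepsilon(t))
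 =\frac1{\lambda^2}\bigl(G(U_\varepsilon)\kappa(U_\varepsilon)\bigr)(\cdot/\lambda).
\]
Thus \eqref{eq:profile} implies \eqref{eq:Muskat}. The corresponding
pressure and velocity are \(p=\sigma\lambda^{-1}\phi(x/\lambda,y/\lambda)\)
and \(u=-\mu^{-1}\nabla_{x,y}p\). Finally, by \eqref{eq:cone},
\eqref{eq:main-bounds}, and the embedding \(H^5\subset L^\infty\),
\[
 \bigl|\eta_\varepsilon(t,x)-\varepsilon|x|\bigr|
 =\lambda\bigl|(\varepsilon\psi+v_\varepsilon)(x/\lambda)\bigr|
 \le C|\varepsilon|\,t^{1/3}.\qedhere
\]
\end{proof}

\end{document}
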